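# Counting dipolar-induced resonances in quasi-one-dimensional tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the dipolar-induced resonances of two polarized bosons in a tube, working with the actual dipolar potential. For the single-mode description of a circular tube, we prove that the classically repulsive regime contains exactly one resonance and enclose it between the dipolar strengths 2.49 and 2.70. We also obtain the whole resonance diagram in the presence of a contact interaction. For a general cross-section the number of resonances is zero, one or infinite, and we give the three regions explicitly for elliptic traps. Finally, we keep all transverse states with up to $M$ quanta. Every $M\ge1$ gives infinitely many resonances. The first one moves to zero as $M^{-1/2}$, with a coefficient fixed by a variational problem in free space.

## 1 Introduction

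Ultracold magnetic atoms and polar molecules give access to interactions that are both long-ranged and anisotropic [1]. Their collisions become resonant when the dipole strength brings a new dimer to threshold, which is known as a dipolar-induced resonance (DIR) [2]. Tight confinement has resonances of its own [3], and the two effects have been studied together in waveguides [4,5].

The standard description of a dipolar tube retains only the transverse ground state. For classically repelling dipoles it gives a positive potential plus an attractive contact term [4,6]. Bartolo, Papoular, Recati and Menotti found numerically that this potential has a DIR at strength $\simeq2.6$ [7,8]. They proved its uniqueness for a square-step toy model, where it lies at $\simeq3.3$, and anticipated that their resonance diagram would carry over to the real potential [8]. Beyond one mode, numerical work has found a series of bound states that depends on the short-range cutoff [9], and an adiabatic potential that deepens as channels are added [10].

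In this work we count the resonances analytically. Sec. 2 proves uniqueness for the real potential and bounds the position of the DIR, and Sec. 3 gives the resonance diagram. Sec. 4 extends the count to arbitrary cross-sections. Sec. 5 includes the excited transverse modes and derives the law governing the first resonance. All decimal values in our results are evaluations of the closed formulas given below.

## 2 Resonance of the effective dipolar interaction

We measure lengths in units of the transverse oscillator length $l_\perp$ and energies in units of $\hbar\omega_\perp$. The relative position is $\mathbf r=(x,\mathbf s)$, with $x$ along the tube. The interaction is $r^*v(\mathbf r)+4\pi a\,\delta(\mathbf r)$, where $r^*>0$ is the dipolar length and

$$
v(\mathbf r)=\frac{1-3(\mathbf d\cdot\mathbf r/r)^2}{r^3},\qquad
\hat v(\mathbf k)=4\pi\Big[\frac{(\mathbf d\cdot\mathbf k)^2}{k^2}-\frac13\Big]. \tag{1}
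$$

Integrals of $v$ are principal values over spheres. The unit polarization vector $\mathbf d$ makes an angle $\theta$ with the tube. We put $\eta=1-3\cos^2\theta$ and $\rho=\eta r^*$, so that classical repulsion means $\eta>0$. Projection on the transverse ground state gives [4,6,8]

$$
H=-\partial_x^2+\rho\,w(x)+\Big(2a-\frac{2\rho}3\Big)\delta(x),\qquad
w(x)=\frac12\int_0^\infty q^2e^{-q^2/2-q|x|}dq. \tag{2}
$$

It is convenient to treat any $H=-\partial_x^2+\lambda W+\alpha\delta$ with $W$ even, bounded and $O(|x|^{-3})$. We describe an even wave function by $c=\psi(0)$ and by $p=\psi'$ on $x>0$. Define $U(x)=\int_x^\infty W$, and let $T$ be the operator on $L^2(0,\infty)$ with kernel $U(\max(x,x'))$. It is compact, since $\operatorname{tr}T^2=2\int_0^\infty xU^2dx<\infty$. Inserting $\psi=c+\int_0^xp$ gives

$$
\tfrac12\langle\psi,H\psi\rangle=\langle p,(1+\lambda T)p\rangle+2\lambda c\langle U,p\rangle+\Big[\lambda U(0)+\frac\alpha2\Big]c^2. \tag{3}
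$$

Compactly supported wave functions are dense among all pairs $(c,p)\in\mathbb R\oplus L^2$, because the constraint $\int p=-c$ is not continuous in $L^2$. The number of bosonic bound states is therefore the number of negative directions of the form (3).

We call *resonance* a point where this form has a null vector, that is, a zero-energy solution with $\psi'\in L^2$. Such a solution tends to a constant. This is the $x_{\max}\to\infty$ version of the criterion $\psi'(x_{\max})=0$ of Ref. [8]. The form is the identity plus a compact operator, so the number of bound states is finite and can change only at a resonance.

Completing the square in $p$ leaves the coefficient $\alpha/2+m(\lambda)$ in front of $c^2$, where

$$
m(\lambda)=\lambda U(0)-\lambda^2S(\lambda),\qquad S(\lambda)=\langle U,(1+\lambda T)^{-1}U\rangle. \tag{4}
$$

Suppose now that $W\ge0$ is not identically zero and that $\lambda>0$. Then $T\ge0$, so there is at most one dimer, and it exists exactly when $\alpha/2+m<0$. Moreover, $m$ is the minimum of $\int_0^\infty(\psi'^2+\lambda W\psi^2)$ under $\psi(0)=1$. An exponential trial function gives

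$$
0\le m(\lambda)\le\sqrt{\lambda\sup W}. \tag{5}
$$

By the spectral theorem and Eq. (5), $\lambda S(\lambda)$ increases strictly from $0$ to $U(0)$.

For the potential (2) one has $U(0)=1/2$. At $a=0$ the resonance condition becomes $\rho S(\rho)=1/6$. **The real potential thus has exactly one DIR for $\rho>0$.** We denote it by $\rho_c$.

To locate it, put $\mu_0=\|U\|^2$, $\mu_1=\langle U,TU\rangle$ and $\bar\tau=(\operatorname{tr}T^2)^{1/2}$. The spectrum of $T$ lies in $[0,\bar\tau]$, where $(1+\rho\tau)^{-1}$ is convex in $\tau$. Jensen's inequality and the chord bound give

$$
S_-\equiv\frac{\mu_0^2}{\mu_0+\rho\mu_1}\le S(\rho)\le\mu_0-\frac{\rho\mu_1}{1+\rho\bar\tau}\equiv S_+. \tag{6}
$$

The constants follow from $R(x)=\int_0^\infty e^{-q^2/2-qx}dq$, which satisfies $U=-R'/2$, $R''=R+xR'$ and $R(0)=\sqrt{\pi/2}$. With $J_n=\int_0^\infty R^n dx$, integration by parts yields

$$
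\begin{aligned}
\mu_0&=\frac14\int_0^\infty R'^2=\frac{R(0)}4-\frac{J_2}8,\\
\mu_1&=\frac14\int_0^\infty R'^2\,[R(0)-R]=R(0)\mu_0-\frac\pi{16}+\frac{J_3}{12},\\
\bar\tau^2&=\frac12\int_0^\infty xR'^2=\frac{\pi-2}8 .
\end{aligned} \tag{7}
$$

Here $J_n$ is the integral of $e^{-|q|^2/2}/(q_1+\dots+q_n)$ over the positive orthant. Polar coordinates give $J_2=\sqrt\pi\ln(1+\sqrt2)$. For $J_3$, central projection maps the octant onto an equilateral triangle of inradius $1/\sqrt2$, with the result

$$
\begin{aligned}
J_3&=\sqrt3\int_0^{\pi/3}\ln\Big(1+\frac1{2\cos^2\gamma}\Big)d\gamma\\
&=\sqrt3\Big[\frac\pi3\ln(2+\sqrt3)-\sum_{k\ge1}\frac{1-(2-\sqrt3)^k}{k^2}\sin\frac{k\pi}3\Big].
\end{aligned}\tag{8}
$$

The second line comes from the Fourier series of the integrand. The Clausen value $\sum_k k^{-2}\sin(k\pi/3)\simeq1.014942$ gives $J_3\simeq1.05905$. Hence $\mu_0\simeq0.118054$, $\mu_1\simeq0.039864$ and $\bar\tau\simeq0.377755$.

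We find $\rho S_+\simeq0.16659<1/6$ at $\rho=2.49$, and $\rho S_-\simeq0.16673>1/6$ at $\rho=2.70$. Therefore

$$
2.49<\rho_c<2.70, \tag{9}
$$

in agreement with the numerical value of Refs. [7,8].

## 3 Resonance diagram with a contact interaction

For $\rho>0$ and any $a$, Eq. (4) shows that the dimer exists exactly when

$$
a<A(\rho)\equiv-\frac\rho6+\rho^2S(\rho), \tag{10}
$$

and that resonances occur at equality. The function $A$ is strictly convex, because $A''=2\langle U,(1+\rho T)^{-3}U\rangle$. It starts at zero with slope $-1/6$ and tends to $+\infty$, so it has a unique minimum value $a_*<0$. This gives three regimes as $\rho>0$ is varied:

- For $a\ge0$ there is exactly one resonance.
- For $a_*<a<0$ there are exactly two. The dipolar interaction first dissolves the contact dimer and then restores it.
- For $a<a_*$ there is none, and the dimer is always present.

Replacing $S$ by $S_-$ in Eq. (10) gives the minimum $-(\sqrt{\mu_0}-\sqrt{\mu_0-b/6})^2/b^2$, with $b=\mu_1/\mu_0$. Using $S_+$ at $\rho=1.1$ gives an upper bound. Together they yield

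$$
-0.0793<a_*<-0.0779. \tag{11}
$$

To compare with Ref. [8], we now regard $\alpha$ and $\rho$ as independent and allow $\rho<0$. Let $\tau_1,\tau_2,\dots$ be the eigenvalues of $T$ in decreasing order, with normalized eigenvectors $p_n$. They are positive, since $w>0$.

The function $\int_0^xp_n$ is an odd zero-energy solution at $\rho=-1/\tau_n$. These points are the fermionic resonances, the first of which was studied numerically in Ref. [11]. Uniqueness for the differential equation shows that $p_n(0)\ne0$ and that each $\tau_n$ is simple. Since $\langle U,p_n\rangle=\tau_np_n(0)$, Eqs. (4) and (5) give

$$
m(\rho)=\sum_n p_n(0)^2\,\frac{\rho\tau_n}{1+\rho\tau_n}. \tag{12}
$$

This is the classical spectral representation of a vibrating string [12]. It increases from $-\infty$ to $+\infty$ between consecutive poles. At each $\alpha$, exactly one bosonic resonance thus lies between two consecutive fermionic ones, and it approaches them as $\alpha\to\pm\infty$. These are the Tonks–Girardeau and super-Tonks–Girardeau limits seen in the toy model.

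The strong-coupling limit can also be controlled. Let $\kappa=\sqrt{\rho w(0)}$ and $\beta=\sqrt{2/\pi}$. Jensen's inequality in Eq. (2) gives $w(x)\ge w(0)e^{-2\beta x}$ for $x>0$. The function $P=\max(\kappa e^{-\beta x}-\beta,0)$ then satisfies $P'-P^2+\rho w\ge0$. Expanding $\int_0^\infty(\psi'+P\psi)^2\ge0$ shows that $m\ge P(0)$, whence

$$
\kappa-\sqrt{2/\pi}\le m(\rho)\le\kappa. \tag{13}
$$

On resonance $|\alpha|=2m$, so $\alpha^2/4=\rho w(0)+O(\sqrt\rho)$. This proves the energy-balance criterion of Ref. [8] for the real potential, with the top of the dipolar barrier in place of the step height.

## 4 Tubes with a non-circular cross-section

Let both particles occupy an arbitrary transverse orbital, and set $a=0$. We write $\hat n(\mathbf q)\ge0$ for the squared modulus of the Fourier transform of its density, assumed rapidly decreasing, and put $n_0=\int\hat n\,d^2q/(2\pi)^2$. We average Eq. (1) and use that $q^2/(k_x^2+q^2)$ is the transform of $qe^{-q|x|}/2$. The effective potential is $r^*[W(x)-\frac{4\pi}3\eta n_0\delta(x)]$, with

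$$
W(x)=\frac12\int_0^\infty q^2F(q)e^{-q|x|}dq,\qquad
F(q)=\int_0^{2\pi}\frac{d\gamma}{2\pi}\,\hat n(\mathbf q)\big[\eta+\sin^2\!\theta\cos2(\gamma-\phi)\big]. \tag{14}
$$

Here $\gamma$ and $\phi$ are the azimuths of $\mathbf q$ and $\mathbf d$. We call $G=\int_{\mathbb R}W-\frac{4\pi}3\eta n_0$ the total weight of the potential, and exclude the trivial case in which the potential vanishes.

If $W$ is negative somewhere, it is negative on an interval away from the origin. Even trial states supported on this interval and its mirror image give arbitrarily many bound states as $r^*\to\infty$. There are then infinitely many resonances.

If $W\ge0$, then $\eta\ge0$, because $|x|^3W\to\eta$ at large distance. By Sec. 2, the quantity $(\alpha/2+m)/r^*$ decreases strictly from $G/2$ to $-2\pi\eta n_0/3$. It has one zero if $G>0$ and $\eta>0$, and none otherwise. For $G\le0$ the dimer exists at every strength, in line with the weak-coupling theorems of Ref. [13].

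**The number of DIRs is therefore zero, one or infinite. It equals one exactly when $W\ge0$, $\eta>0$ and $G>0$.**

Suppose that the orbital density is invariant under a rotation by $2\pi/k$ with $k\ge3$. The cosine in Eq. (14) then averages to zero, so $F$ has the sign of $\eta$ and $G=2\pi\eta n_0/3$. Every such tube, including those of square and triangular optical lattices, has exactly one DIR for $\eta>0$.

An elliptic harmonic trap realizes all three cases. Let its oscillator lengths be $l_y\ge l_z$, so that $\hat n=e^{-(l_y^2q_y^2+l_z^2q_z^2)/2}$. We measure $\phi$ from the $y$ axis and define

$$
t=\frac{l_y-l_z}{l_y+l_z},\qquad \zeta=\sin^2\!\theta\cos2\phi .
$$

Up to a positive factor, $F=\eta I_0(z)-\zeta I_1(z)$, where $I_0,I_1$ are modified Bessel functions and $z=q^2(l_y^2-l_z^2)/4$.

The ratio $I_1/I_0$ is increasing. For $\eta\ge0$, either $F\ge0$ everywhere, or $F$ passes once from non-negative to negative values at some $q_0\ge0$. In the second case $e^{q_0x}W(x)$ is non-decreasing for $x>0$. Hence $W\ge0$ exactly when $\eta\ge0$ and $W(0)\ge0$.

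We evaluate $\int W$ and $W(0)$ by doing the radial integral first. This leaves the angular weight $|1+te^{2i\gamma}|^{-\nu}$, with $\nu=2$ and $\nu=3$ respectively. By the binomial series, the mean of $-\cos2\gamma$ under this weight is

$$
t_\nu=\frac{\sum_{k\ge0}b_kb_{k+1}t^{2k+1}}{\sum_{k\ge0}b_k^2t^{2k}},\qquad b_0=1,\quad\frac{b_{k+1}}{b_k}=\frac{k+\nu/2}{k+1}. \tag{15}
$$

Thus $t_2=t$ and $t\le t_3\le3t/2$. It follows that $W(0)$ has the sign of $\eta-t_3\zeta$, and that $G=(\eta-3t\zeta)/(3l_yl_z)$. Since $t_3\le3t$, the conditions $\eta>0$ and $G>0$ already imply $W\ge0$. The classification is then complete:

| Geometry | Number of DIRs for $r^*>0$ |
|---|---|
| $\eta>\max(0,3t\zeta)$ | exactly one |
| $\max(0,t_3\zeta)\le\eta\le\max(0,3t\zeta)$ | none |
| $\eta<\max(0,t_3\zeta)$ | infinitely many |

For example, take side-by-side dipoles pointing along the long axis of the ellipse, so that $\eta=\zeta=1$. The single DIR exists for $l_y<2l_z$. It moves to zero strength as $l_y\to2l_z$, since $r^*S(r^*)=G/2$. For $l_y\ge2l_z$ these classically repelling dipoles bind at every strength. The same sign change of $G$ is known from the mean-field theory of elongated condensates [14].

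## 5 Role of the excited transverse modes

We return to the circular tube with $\eta>0$. The transverse Hamiltonian $h=-\nabla_s^2+s^2/4-1$ has eigenvalues $0,1,2,\dots$, and we keep all its eigenstates with energy at most $M\ge1$. The parameter $a$ is the bare contact coupling of this truncated problem.

The matrix elements of $v$ consist of a contact term and of bounded functions that are $O(|x|^{-3})$. The energy form is again the identity plus a compact operator, and we define resonances by its null vectors as before. Below, $C$, $C_1$ and $C_2$ are positive constants that depend only on $\theta$.

We prove two statements. First, **for every $a$**, the number of bosonic bound states obeys

$$
N\ge C_1\big(r^*\sqrt M\big)^{1/2}-C_2. \tag{16}
$$

Every $M\ge1$ thus gives infinitely many resonances. At fixed $r^*$, no $M$-dependent choice of $a$ keeps $N$ bounded as $M\to\infty$.

Second, for $a=0$ a dimer exists exactly above a strength $r_M^*$, and

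$$
\lim_{M\to\infty}\frac1{r^*_M\sqrt M}=\Gamma(\theta)\equiv\sup_f\frac{\frac3{2\pi\eta}\big(\int vf\big)^2-\int vf^2}{\int|\nabla f|^2},\qquad 0<\Gamma<\infty. \tag{17}
$$

The supremum runs over real even functions on $\mathbb R^3$ with $\nabla f$ and $f/r$ square integrable, and with transverse wave vectors restricted to $q\le1$.

To prove Eq. (16), we build a narrow transverse orbital with a node on the axis. The axially symmetric eigenstates of $h$ have energy $2n$ and are Laguerre functions. They can be written as $\varphi_n(s)=(2\pi)^{-1/2}\langle n|\cos sX|n\rangle$, where $X$ is the position of a one-dimensional unit oscillator. With $L=\lfloor(M+1)/2\rfloor$, define

$$
K(s)=L^{-1/2}\sum_{n<L}\varphi_n(s)=\sqrt{L/2\pi}\;\Phi(\sqrt L\,s).
$$

Then $\Phi(\sigma)=\langle\cos\sigma Y\rangle$, where $Y=X/\sqrt L$ is averaged over the first $L$ oscillator states. Its moments are $\langle Y^2\rangle=1/2$ and $\langle Y^4\rangle=(2L^2+1)/(4L^2)\le3/4$. Therefore

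$$
|\Phi'|\le\min(\sigma/2,\,1/\sqrt2),\qquad|\Phi'|\ge\sigma/4\quad\text{for }\sigma\le\sqrt2. \tag{18}
$$

Choose the $y$ axis along the transverse part of $\mathbf d$. The orbital $\partial_yK$ contains only energies up to $2L-1\le M$, and $\|\partial_yK\|^2\le\frac12\langle K,(h+1)K\rangle=L/2$. Its dipolar potential is

$$
\int(\partial_yK)^2v\,d^2s=\frac{L^{5/2}}{2\pi}\,\mathcal I_L(\sqrt L\,x),\qquad
\mathcal I_L(\xi)=\int\Phi'^2\cos^2\!\gamma\;v(\xi,\boldsymbol\sigma)\,d^2\sigma,
$$

where $\gamma$ is now the azimuth of $\boldsymbol\sigma$. Since $\sin^2\theta>2/3$, Eq. (18) gives

$$
\mathcal I_L(0)=\pi\Big(1-\frac94\sin^2\theta\Big)\int_0^\infty\frac{\Phi'^2}{\sigma^2}d\sigma\le-\frac{\pi\sqrt2}{32}.
$$

Dominated convergence and the upper bound in Eq. (18) show that $\mathcal I_L$ is continuous at zero uniformly in $L$. Hence $\mathcal I_L\le-\pi/32$ on an interval $|\xi|\le\xi_0$ independent of $L$.

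Now take the states $\sin(j\pi\sqrt L\,x/\xi_0)\,\partial_yK$, with $1\le j\le J$, supported on $|x|\le\xi_0/\sqrt L$. They are bosonic and do not feel the contact term. On their span, the energy per unit norm is at most

$$
L\Big(\frac{\pi^2J^2}{\xi_0^2}+2-\frac{r^*\sqrt L}{32}\Big).
$$

Whenever this is negative, $N\ge J$. Since $L\ge M/2$, Eq. (16) follows. In particular, $r_M^*\le C/\sqrt M$.

We next prove the opposite bound on $r_M^*$. Write a real wave function as $\Psi=\Psi_0+\chi$, where $\Psi_0=\psi(x)\varphi_0(s)$ and $\chi$ contains the excited modes. Put $c=\psi(0)$, $\Lambda=\sqrt M$ and

$$
Q=\int\psi'^2dx+\int\big[(\partial_x\chi)^2+\chi h\chi\big]d^3r,\qquad \mathcal V=\int v\Psi^2d^3r .
$$

The energy is $Q+r^*\mathcal V$, so $1/r_M^*=\sup(-\mathcal V/Q)$.

Let $g(\mathbf s)$ contain only transverse energies up to $E\ge1$. Ladder operators show that each derivative costs at most a factor $C\sqrt E$ in norm. The two-dimensional Agmon inequality $\|g\|_\infty^2\le C\|g\|\,\|g\|_{H^2}$ then gives

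$$
\|g\|_\infty\le C\sqrt E\,\|g\|,\qquad\|\nabla g\|_\infty\le CE\,\|g\|.
$$

Split $\chi$ into blocks $\chi_E$ with energies in $(E/2,E]$, for $E=1,2,4,\dots$. Each block satisfies

$$
\sup_x\|\chi_E(x,\cdot)\|^2\le\|\partial_x\chi_E\|\,\|\chi_E\|\le CQ/\sqrt E .
$$

Summing over the blocks gives $|\chi|\le C\sqrt{\Lambda Q}$ and $|\nabla_s\chi|\le C\Lambda\sqrt{\Lambda Q}$. Along the tube, we apply the sup-norm bound with $E=M$ to a difference, using $\|\chi(x,\cdot)-\chi(x',\cdot)\|^2\le|x-x'|Q$. Hardy's inequality also applies, with $\int|\nabla\chi|^2\le2Q$. Altogether,

$$
|\chi|\le C\sqrt{\Lambda Q},\qquad
|\chi(\mathbf r)-\chi(\mathbf r')|\le C\sqrt{\Lambda Q}\,\sqrt{\Lambda|\mathbf r-\mathbf r'|},\qquad
\int\frac{\chi^2}{r^2}\le8Q. \tag{19}
$$

For the ground channel we use $|\psi(x)-c|\le\sqrt{|x|Q}$ and put $B=|c|+\sqrt Q$. Since $\int|x|r^{-3}dx=2/s$, we obtain

$$
|\Psi_0(\mathbf r)-\Psi_0(0)|\le CB\sqrt r\quad(r\le1),\qquad
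\int_{r>\ell}\frac{\Psi_0^2}{r^4}\le\frac{CB^2}{\ell}\quad(\ell>0). \tag{20}
$$

Equation (2) also gives $\big|\int v\Psi_0^2-\eta c^2/3\big|\le CB\sqrt Q$.

The potential $v$ has zero mean on spheres and satisfies $|v|\le2/r^3$. For any function $g(\mathbf r)$, therefore,

$$
\Big|\int vg\Big|\le2\int_{r<1/\Lambda}\frac{|g-g(0)|}{r^3}+2\int_{r>1/\Lambda}\frac{|g|}{r^3}. \tag{21}
$$

We apply this to $g=\chi^2$ and $g=\Psi_0\chi$, using the Cauchy–Schwarz inequality in the outer region. Equations (19) and (20) give $|\int v\chi^2|\le C\Lambda Q$ and $|\int v\Psi_0\chi|\le CB\sqrt{\Lambda Q}$. Thus

$$
\mathcal V\ge\frac\eta3c^2-C|c|\sqrt{\Lambda Q}-C\Lambda Q. \tag{22}
$$

Minimizing over $c$ shows that $r_M^*\ge1/(C\sqrt M)$.

It remains to identify the limit in Eq. (17). Consider any sequence of states with $\Lambda Q$ and $c$ bounded, and rescale them as $f_M(\mathbf r)=\sqrt{2\pi}\,\chi(\mathbf r/\Lambda)$. By Eq. (19) these functions are bounded and equicontinuous. Along a subsequence, $c$ converges and $f_M\to f$ locally uniformly, while $\sqrt{2\pi}\,\Psi_0(\mathbf r/\Lambda)\to c$.

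The estimates used in Eq. (21) show that the rescaled regions $r<\epsilon$ and $r>1/\epsilon$ contribute $O(\sqrt\epsilon)$ to the terms containing $\chi$, uniformly in $M$. Since $v\,d^3r$ is scale invariant,

$$
2\pi\mathcal V\to\frac{2\pi\eta}3c^2+2c\int vf+\int vf^2. \tag{23}
$$

In rescaled variables, $h/M$ converges to $-\nabla_s^2$ on smooth compactly supported functions, which form a common core. This implies strong resolvent convergence. Spectral projectors then converge strongly on intervals whose endpoints are not eigenvalues of the limit [15]. The projector on the retained modes therefore tends to the projector on $q\le1$.

Take near-maximizers of $-\mathcal V/Q$, normalized by $2\pi\Lambda Q=1$. Their values of $c$ are bounded by Eq. (22). The excited part of $Q$ equals $\int\varphi_0^2|\nabla(\chi/\varphi_0)|^2$, so lower semicontinuity gives $\int|\nabla f|^2\le1$. Equation (19) gives $f/r\in L^2$. The derivatives $\partial_xf_M$ converge weakly in $L^2$ and lie in the retained modes, so $f$ contains only wave vectors $q\le1$.

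The function $f$ is thus admissible in Eq. (17). Maximizing the negative of Eq. (23) over $c$ produces the numerator of Eq. (17), which is positive because $r_M^*\le C/\Lambda$. Hence $\limsup1/(\Lambda r_M^*)\le\Gamma$.

For the converse, it suffices to consider admissible Schwartz functions $f$. They are dense, and both $\int vf$ and $\int vf^2$ are continuous in the norm $\|\nabla f\|$. The continuity follows from the argument for Eqs. (19) and (21), with $\Lambda=1$ and Fourier blocks $E/2<q^2\le E$ for $E=1,\frac12,\frac14,\dots$.

Take $\psi\equiv c$, which is allowed by the density argument of Sec. 2. Let $\chi$ be the projection of $f(\Lambda\mathbf r)/\sqrt{2\pi}$ on the retained excited modes. Projection cannot increase $Q$, so $2\pi\Lambda Q\le\int|\nabla f|^2+o(1)$. The rescaled projector on $\varphi_0$ tends strongly to zero, so $f_M\to f$ in $L^2$ and Eq. (23) applies.

Optimizing over $c$ and $f$ gives $\liminf1/(\Lambda r_M^*)\ge\Gamma$. The two bounds on $r_M^*$ show that $0<\Gamma<\infty$, which completes the proof of Eq. (17).

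## 6 Conclusions and Perspectives

We have shown that the single DIR of the toy model of Ref. [8] is an exact property of the real single-mode potential, and have derived the corresponding resonance diagram. The single resonance persists for every cross-section with at least threefold rotational symmetry. In elliptic traps it can be moved to zero strength, removed, or replaced by an infinite series.

The multimode analysis fixes the scope of these results. One excited transverse level already produces infinitely many resonances, whatever the contact coupling. At zero bare coupling, the first resonance occurs at a dipolar length asymptotic to $l_\perp/(\Gamma\sqrt M)$. It is therefore set by the shortest length resolved by the basis, which gives an analytic counterpart to the cutoff sensitivity observed in Refs. [9,10]. The numbers in Secs. 2–4 characterize the single-mode Hamiltonian, and predictions for a particular species require its short-range physics.

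We have not evaluated $\Gamma(\theta)$. Doing so, and replacing the mode cutoff by a realistic molecular core, are natural next steps.
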